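\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\so}{{\rm I}}
\newcommand{\st}{{\rm II}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\bu}{\bar u}
\newcommand{\bv}{\bar v}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bt}{\bar t}
\newcommand{\bs}{\bar s}
\newcommand{\BV}{\mathbb B}
\newcommand{\CV}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\hk}{\hat\kappa}
\newcommand{\Res}{\mathop{\rm Res}}

\begin{document}

\title{Determinant Formulas for Form Factors\\ in the One-Dimensional Hubbard Model}
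\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the Hubbard chain of finite length at arbitrary coupling, filling and magnetization. Writing the actions of local operators on Bethe vectors as sums over partitions, we compute their matrix elements between regular on-shell vectors without common roots. We prove that the form factors of the electron fields, the densities, the spin flip and the on-site pair are single determinants, whose size is the number of spin rapidities. The same holds for the scalar product of two eigenvectors whose boundary twists differ for one spin component.
\end{abstract}

\section{Introduction}

The Bethe ansatz gives the eigenvectors of an integrable Hamiltonian explicitly. To obtain correlation functions one also needs the matrix elements of local operators between these vectors, the form factors. For models with $\mathfrak{gl}(2)$ symmetry this problem was solved by determinant representations \cite{Kor82,Sla89,KMT99}, which made it possible to sum form factor series for long chains \cite{CHM05}.

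Less is known when the Bethe ansatz is nested. Determinant formulas were obtained for models with $\mathfrak{gl}(3)$ symmetry \cite{BPRS12,PRS15} and with $\mathfrak{gl}(2|1)$ symmetry \cite{HLPRS2,HLPRS3}. Two-component gases were studied in \cite{POK12}, and determinants of another kind come from separation of variables in rational spin chains \cite{GPR22}.

The Hubbard chain belongs to none of these families. It was diagonalized by Lieb and Wu in 1968 \cite{LW68}, its wave functions are explicit \cite{Woy82,EFGKK}, and a Gaudin-type formula for their norm was put forward in \cite{GK99}. Its dynamical correlation functions have been computed at infinite repulsion, where the wave function factorizes \cite{PHMS97,IPA98}, and in the continuum limit with one reversed spin \cite{GPZ15}. Recently an integral formula for the propagator on the infinite lattice was found \cite{IFS26}. To our knowledge, however, no compact formula for the form factors at finite coupling and general particle numbers has been available.

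In this paper we prove such formulas. Our approach has parallels with that of Hutsalyuk, Liashyk, Pakuliak, Ragoucy and Slavnov \cite{HLPRS1}, developed for $\mathfrak{gl}(2|1)$-invariant models. There operators act on Bethe vectors by finite sums over partitions of the Bethe parameters, successive actions keep this form, and identities are proved by induction over the number of parameters. Moreover, the creation operator $T_{13}$ attached to the composite root acts by adding coinciding parameters on both levels. We use an analogous specialization for the Hubbard wave functions, where the composite root corresponds to a down electron.

Several other known ideas are used. Our product of partition sums is the composite model formula of \cite{IK84}, viewed as a shuffle product with wheel conditions \cite{FO97}. The specialization argument in Section~\ref{S-Ind} is modelled on \cite{FHHSY}. The characterization of scalar products by residues goes back to \cite{Kor82,Sla89}, and infinite Bethe parameters are the basis of the zero modes method \cite{PRS15}. The closest earlier result is the $\mathfrak{gl}(2|1)$ determinant of \cite{HLPRS2}. Our functions $W$ and $a_l$ and our relation between rows have counterparts there. The new fact is that a determinant survives on the lattice. Once an elementary factor is extracted, the form factors depend on the momenta $k_j$ only through $\sin k_j$.

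Section~\ref{S-Def} fixes the notation, and Section~\ref{S-Res} lists the results. In Section~\ref{S-On} we reduce the on-shell matrix elements to rational functions that do not depend on the length of the chain. Sections~\ref{S-F} and~\ref{S-G} establish the analytic properties of these functions and of the determinants. In Section~\ref{S-Ind} we show that these properties force them to coincide. The appendix contains the required facts on the Izergin determinant.

\section{Definitions}\label{S-Def}

Let $L\ge2$ and $U\ne0$. The Hamiltonian is
\begin{gather}\label{Ham}
H=-\sum_{n=0}^{L-1}\sum_{\sigma=\up,\dn}\bigl(c^\dagger_{n,\sigma}c_{n+1,\sigma}+c^\dagger_{n+1,\sigma}c_{n,\sigma}\bigr)
+U\sum_{n=0}^{L-1}\rho_{n,\up}\rho_{n,\dn},\qquad \rho_{n,\sigma}=c^\dagger_{n,\sigma}c_{n,\sigma},
\end{gather}
where $c_{L,\sigma}=\theta_\sigma c_{0,\sigma}$ and $c^\dagger_{L,\sigma}=\theta_\sigma^{-1}c^\dagger_{0,\sigma}$. The twists $\theta_\up$, $\theta_\dn$ are nonzero complex numbers, equal to $1$ for the periodic chain. We put $\eta=U/2$ and
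\begin{gather*}
g(t,s)=\frac{U}{t-s},\qquad f(t,s)=1+g(t,s),\qquad h_\pm(u,t)=u-t\pm\eta .
\end{gather*}

We follow the conventions of \cite{HLPRS1}. A bar denotes a set of variables, and $\bt_l=\bt\setminus\{t_l\}$. A partition into two subsets is written $\bt\Rightarrow\{\bt_\so,\bt_\st\}$, and each subset inherits the order of $\bt$. If $g$, $f$, $h_\pm$ or the polynomial $W$ defined below has a set as an argument, the product over this set is meant. For example, $h_+(\bu,\bt)=\prod_{j,l}h_+(u_j,t_l)$. Empty products and empty determinants equal $1$.

\subsection{Bethe vectors}

A Bethe vector depends on nonzero numbers $\bx=\{x_1,\dots,x_N\}$ and on spin rapidities $\bt=\{t_1,\dots,t_M\}$. A dual vector depends on similar sets $\by$ and $\bs$ of cardinalities $N'$ and $M'$. Throughout the paper
\begin{gather*}
u_j=x_j-x_j^{-1},\qquad v_k=y_k-y_k^{-1},\qquad X=\prod_jx_j,\qquad Y=\prod_ky_k,\qquad \cE(\bx)=-\sum_j\bigl(x_j+x_j^{-1}\bigr).
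\end{gather*}
In the usual variables, $x_j=e^{ik_j}$, $u_j=2i\sin k_j$ and $t_l=2i\lambda_l$.

Consider $N$ electrons at sites $n_1\le\dots\le n_N$ with spins $\sigma_1,\dots,\sigma_N$, the down spins having the numbers $q_1<\dots<q_M$. The wave function is \cite{Woy82,EFGKK}
\begin{gather}\label{Psi}
\Psi(n,\sigma)=\sum_{P\in S_N}\sum_{Q\in S_M}{\rm sgn}(P)\prod_{i=1}^Nx_{Pi}^{n_i}\prod_{l<l'}f(t_{Ql},t_{Ql'})
\prod_{l=1}^M\prod_{i<q_l}h_-(u_{Pi},t_{Ql})\prod_{i>q_l}h_+(u_{Pi},t_{Ql}).
\end{gather}
It is zero if the number of down spins is not $M$. The dual wave function $\widetilde\Psi$ is given by \eqref{Psi} with $x^{n}$, $u$, $t$, $U$ replaced by $y^{-n}$, $v$, $s$, $-U$. Equivalently, it is $(-1)^{M'(N'-1)}$ times the function $\Psi$ with parameters $\by^{-1}$, $-\bs$.

\begin{Definition}
A \emph{configuration} is a sequence $(n,\sigma)$ as above such that $n_i=n_{i+1}$ implies $(\sigma_i,\sigma_{i+1})=(\up,\dn)$. The Bethe vector and the dual Bethe vector are
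\begin{gather*}
\BV(\bx;\bt)=\sum\Psi(n,\sigma)\,c^\dagger_{n_1,\sigma_1}\cdots c^\dagger_{n_N,\sigma_N}|0\rangle,\qquad
\CV(\by;\bs)=\sum\widetilde\Psi(n,\sigma)\,\langle0|c_{n_{N'},\sigma_{N'}}\cdots c_{n_1,\sigma_1},
\end{gather*}
with sums over the configurations on the sites $0,\dots,L-1$.
\end{Definition}

We use two classical facts \cite{LW68,Woy82,EFGKK,SS90}. First, for arbitrary parameters, $\Psi$ and $\widetilde\Psi$ solve the Schr\"odinger equation of the Hubbard model on the infinite lattice, with energies $\cE(\bx)$ and $\cE(\by)$. Second, $H\BV(\bx;\bt)=\cE(\bx)\BV(\bx;\bt)$ for every regular solution of the Lieb--Wu equations
\begin{gather}\label{LW}
x_j^L=\theta_\up\frac{h_-(u_j,\bt)}{h_+(u_j,\bt)},\qquad
\frac{h_-(\bu,t_l)}{h_+(\bu,t_l)}=\frac{\theta_\dn}{\theta_\up}\frac{f(t_l,\bt_l)}{f(\bt_l,t_l)} .
\end{gather}
Here \emph{regular} means that $h_\pm(u_j,t_l)\ne0$, and that $t_l-t_{l'}\ne0,\pm U$ for $l\neq l'$. Such a Bethe vector is called \emph{on-shell}. The same conditions on $\by$, $\bs$ make $\CV(\by;\bs)$ a left eigenvector.

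\section{Determinant formulas for the form factors}\label{S-Res}

In this section $\BV(\bx;\bt)$ is on-shell with twists $\theta_\sigma$, and $\CV(\by;\bs)$ is on-shell with twists $\theta'_\sigma$. We assume that they have no common roots:
\begin{gather}\label{disj}
x_j\ne y_k,\qquad t_l\ne s_m\qquad\text{for all } j,k,l,m.
\end{gather}
We write $\kappa_\sigma=\theta_\sigma/\theta'_\sigma$ and $\langle O\rangle=\CV(\by;\bs)\,O\,\BV(\bx;\bt)$. Put
\begin{gather*}
\cC=\frac{\prod_{j<j'}(x_{j'}-x_j)\prod_{k<k'}(y_k-y_{k'})}{\prod_{j,k}(y_k-x_j)},\qquad
\Pi=\prod_{l<l'}\frac{(t_{l'}-t_l)^2-U^2}{t_{l'}-t_l}\prod_{m<m'}\frac1{s_{m'}-s_m},
\end{gather*}
and introduce the following functions of one variable:
\begin{gather*}
W(z)=h_+(z,\bt)h_-(z,\bs)-\kappa_\up h_-(z,\bt)h_+(z,\bs),\qquad r(z)=\frac{\prod_j(u_j-z)}{\prod_k(v_k-z)},\\
P_m(z)=h_+(z,\bs_m)h_-(z,\bs_m),\qquad \omega_m(z)=\frac{r(z)P_m(z)}{W(z)},\qquad
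a_l(z)=\frac1{h_-(z,t_l)}-\frac{\kappa_\dn}{h_+(z,t_l)}.
\end{gather*}
For a rational function $a$, let $\Omega_m[a]$ be the sum of the residues of $a(z)\omega_m(z)$ at the points $\bv$ and at the poles of $a$. In particular,
\begin{gather}\label{Omega}
\Omega_m[a_l]=\omega_m(t_l+\eta)-\kappa_\dn\,\omega_m(t_l-\eta)+\sum_{k=1}^{N'}\frac{a_l(v_k)P_m(v_k)}{W(v_k)}\Res_{z=v_k}r(z).
\end{gather}
Let $\Omega[a]$ be the column with entries $\Omega_m[a]$, $m=1,\dots,M'$, and let $\mathbf 1$ be the column of ones. Define
\begin{alignat}{2}
G&=W(\bv)\,\Pi\,\det\bigl(\Omega[a_1],\dots,\Omega[a_M]\bigr),&\qquad&M'=M,\nonumber\\
G[a]&=W(\bv)\,\Pi\,\det\bigl(\Omega[a],\Omega[a_1],\dots,\Omega[a_M]\bigr),&&M'=M+1,\label{Gdef}\\
G^\circ&=W(\bv)\,\Pi\,\det\bigl(\mathbf 1,\Omega[a_1],\dots,\Omega[a_M]\bigr),&&M'=M+1.\nonumber
\end{alignat}
We need $G[a]$ only for $a(z)=1$ and $a(z)=z$. By Lemma~\ref{L-Gpol}, the functions \eqref{Gdef} are singular only at $t_l=s_m$. Where individual entries have other poles, \eqref{Gdef} is understood by continuity.

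\begin{Theorem}\label{T-main}
Under the above assumptions, formulas \eqref{R-SP}--\eqref{R-pair} below hold for all $L$, $U$, $N$ and $M$.
\end{Theorem}

\subsection{Scalar product}

\begin{itemize}
\item Let $(N',M')=(N,M)$, and let $\kappa_\up=1$ or $\kappa_\dn=1$. Then
\begin{gather}\label{R-SP}
\CV(\by;\bs)\BV(\bx;\bt)=Y\cC\,G .
\end{gather}
\end{itemize}
For example, if $M=1$ and $\kappa_\up=1$, then $W=U(t_1-s_1)$ is a constant and $G=(1-\kappa_\dn)W^{N-1}$.

In the next two subsections both vectors belong to the same Hamiltonian. Thus $\kappa_\up=\kappa_\dn=1$. Derivatives in $\kappa_\sigma$ are taken at this point, with all Bethe parameters fixed.

\subsection{Operators preserving the number of electrons}

\begin{itemize}
\item Densities, $(N',M')=(N,M)$:
\begin{gather}\label{R-rho}
\langle\rho_{0,\sigma}\rangle=(X-Y)\,\cC\,\frac{\partial G}{\partial\kappa_\sigma},\qquad\sigma=\up,\dn .
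\end{gather}
\item Spin flip, $(N',M')=(N,M+1)$:
\begin{gather}\label{R-flip}
\langle c^\dagger_{0,\dn}c_{0,\up}\rangle=U^{-1}(X-Y)\,\cC\,G^\circ .
\end{gather}
\end{itemize}

\subsection{Operators creating electrons}

\begin{itemize}
\item Up electron, $(N',M')=(N+1,M)$:
\begin{gather}\label{R-up}
\langle c^\dagger_{0,\up}\rangle=-X\cC\,\frac{\partial G}{\partial\kappa_\up}.
\end{gather}
\item Down electron, $(N',M')=(N+1,M+1)$:
\begin{gather}\label{R-dn}
\langle c^\dagger_{0,\dn}\rangle=-X\cC\,G[1].
\end{gather}
\item On-site pair, $(N',M')=(N+2,M+1)$:
\begin{gather}\label{R-pair}
\langle c^\dagger_{0,\up}c^\dagger_{0,\dn}\rangle=-U^{-1}X(1+X/Y)\,\cC\,G[z].
\end{gather}
\end{itemize}

\begin{Remark}\label{Rem-der}
The derivatives in \eqref{R-rho} and \eqref{R-up} are single determinants as well. Put
\begin{gather}\label{gamma}
P_0(z)=h_-(z,\bt)h_+(z,\bs),\qquad \gamma_m=-U\frac{\prod_l(s_m-t_l)}{\prod_{m'\ne m}(s_m-s_{m'})},
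\end{gather}
and define $\Omega_0[a]$ by means of $P_0$. For $M\ge1$, one obtains $\partial G/\partial\kappa_\sigma$ from $G$ by replacing the entries of the first row with $\Omega_0[a_l]/\gamma_1$ if $\sigma=\up$, and with $-1/\gamma_1$ if $\sigma=\dn$. This is shown in Section~\ref{SS-rows}.
\end{Remark}

\begin{Remark}
Moving an operator from the site $0$ to the site $n$ multiplies its form factor by $(X/Y)^n$. The commutator $[H,c^\dagger_{0,\sigma}]$ then gives
\begin{gather*}
U\langle\rho_{0,-\sigma}c^\dagger_{0,\sigma}\rangle=\bigl(\cE(\by)-\cE(\bx)+X/Y+Y/X\bigr)\langle c^\dagger_{0,\sigma}\rangle .
\end{gather*}
Annihilation operators are reached by transposition:
\[
\langle O\rangle=(-1)^{M(N-1)+M'(N'-1)}\,\CV(\bx^{-1};-\bt)\,O^{T}\,\BV(\by^{-1};-\bs).
\]
Thus the theorem covers all sixteen basis operators at one site except the double occupancy $\rho_{0,\up}\rho_{0,\dn}$.
\end{Remark}

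Theorem~\ref{T-main} is proved in Sections~\ref{S-On}--\ref{S-Ind}.

\section{On-shell matrix elements as sums over partitions}\label{S-On}

\subsection{Product of symbols}

A \emph{symbol} $A$ is a family of rational functions $A(\bx,\bt|\by,\bs)$, one for each quadruple of cardinalities $(N,M,N',M')$. These \emph{components} are antisymmetric in $\bx$ and in $\by$, and symmetric in $\bt$ and in $\bs$. Given partitions of the four sets into subsets $\so$ and $\st$, put
\begin{gather*}
\zeta(\so,\st)=f(\bt_\so,\bt_\st)\,h_-(\bu_\so,\bt_\st)\,h_+(\bu_\st,\bt_\so),
\end{gather*}
and let $\zeta'(\so,\st)$ be the same expression in $\bv$, $\bs$. Define
\begin{gather}\label{star}
A*B=\sum\epsilon_x\epsilon_y\,\zeta(\so,\st)\,\zeta'(\st,\so)\,A(\bx_\so,\bt_\so|\by_\so,\bs_\so)\,B(\bx_\st,\bt_\st|\by_\st,\bs_\st).
\end{gather}
The sum runs over all partitions, and $\epsilon_x$, $\epsilon_y$ are the signs of the permutations $\bx\to(\bx_\so,\bx_\st)$, $\by\to(\by_\so,\by_\st)$.

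This product is associative, because $\zeta$ is a product over pairs of variables. Its unit $1$ equals one on the empty sets and has no other components. If $A$ equals one on the empty sets, it has the inverse $\sum_{k\ge0}(1-A)^{*k}$, which is a finite sum in each component. Multiplication by a symmetric product of one-variable factors is an automorphism. An example is the translation $\tau A=(X/Y)A$.

We define five symbols, each with a single nonzero component, equal to $1$:
\[
\begin{array}{c|ccccc}
 &b_\up&b_\dn&e_\up&e_\dn&e_0\\ \hline
(N,M,N',M')&(1,0,0,0)&(1,1,0,0)&(0,0,1,0)&(0,0,1,1)&(0,0,0,1)
\end{array}
\]
Every $b$ commutes with every $e$. Direct evaluation of \eqref{star} gives
\begin{gather}
b_\sigma*b_{\sigma'}=-b_{\sigma'}*b_\sigma,\qquad e_\sigma*e_{\sigma'}=-e_{\sigma'}*e_\sigma,\qquad \sigma,\sigma'\in\{\up,\dn\},\label{anti}\\
e_\up*e_0-e_0*e_\up=Ue_\dn,\qquad e_\dn*e_0=e_0*e_\dn .\label{e0}
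\end{gather}
The only component of $e_\up*e_\dn$ is $v_1-v_2$, and that of $e_\dn*e_0$ is $2v_1-s_1-s_2$. Formula \eqref{Psi} and its dual now read
\begin{gather}\label{Psi-star}
\Psi(n,\sigma)=\tau^{n_1}b_{\sigma_1}*\dots*\tau^{n_N}b_{\sigma_N},\qquad
\widetilde\Psi(n,\sigma)=\tau^{n_1}e_{\sigma_1}*\dots*\tau^{n_{N'}}e_{\sigma_{N'}} .
\end{gather}

\subsection{Actions of local operators}

In this subsection the Bethe parameters are arbitrary. Put
\begin{gather*}
p=e_\up*b_\up+e_\dn*b_\dn,\qquad S=1+p+e_\up*e_\dn*b_\up*b_\dn .
\end{gather*}
By \eqref{Psi-star}, the scalar product of Bethe vectors is $S*\tau S*\dots*\tau^{L-1}S$.

Let $K$ be the symbol whose nonzero components are $U^{-2M}K_M(\bt|\bs)$ at $(0,M,0,M)$, where $K_M$ is the Izergin determinant \eqref{Iz}.

\begin{Definition}
The \emph{highest coefficient} $Z$ is the symbol supported on $N=N'$, $M=M'$ that coincides with $K$ for $N=0$ and satisfies
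\begin{gather}\label{Zdef}
Z=S*\tau Z .
\end{gather}
\end{Definition}

It exists and is unique. Indeed, let a subscript $N$ select the components with $\#\bx=N$. Then \eqref{Zdef} is the recursion
\begin{gather}\label{Zrec}
(1-X/Y)Z_N=\bigl[(S-1)*\tau Z\bigr]_N,\qquad N\ge1,
\end{gather}
whose right-hand side involves only $Z_{N-1}$ and $Z_{N-2}$.

Since $S=Z*\tau Z^{-1}$, the scalar product telescopes to $Z*\tau^LZ^{-1}$. By \eqref{anti} and \eqref{Psi-star}, the operator $c^\dagger_{0,\sigma}$ acts on a dual Bethe vector by $\widetilde\Psi\mapsto e_\sigma*\widetilde\Psi$. Hence
\begin{gather}\label{off1}
\CV\,c^\dagger_{0,\sigma_1}\cdots c^\dagger_{0,\sigma_d}\,\BV=e_{\sigma_1}*\dots*e_{\sigma_d}*Z*\tau^LZ^{-1},\qquad d=0,1,2.
\end{gather}
An operator $O$ at the site $0$ that preserves the number of electrons changes only the first factor $S$, into some symbol $S_O$. Therefore
\begin{gather}\label{off2}
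\CV\,O\,\BV=S_O*\tau Z*\tau^LZ^{-1}.
\end{gather}
For $O=\rho_{0,\sigma}$, the symbol $S_O$ consists of the terms of $S$ that contain $b_\sigma$. For $O=c^\dagger_{0,\dn}c_{0,\up}$, relations \eqref{anti} and \eqref{e0} give
\begin{gather}\label{Sflip}
S_O=e_\dn*b_\up=U^{-1}(S*e_0-e_0*S).
\end{gather}

\subsection{Use of the Lieb--Wu equations}

Call a symbol \emph{admissible} if each component, multiplied by $\prod_{j,k}(y_k-x_j)\prod_{l,m}(t_l-s_m)$, is a polynomial in $x_j^{\pm1}$, $y_k^{\pm1}$, $t_l$, $s_m$. Products of admissible symbols are admissible, because the simple poles of \eqref{star} at $t_l=t_{l'}$ and $s_m=s_{m'}$ cancel by symmetry. The same then holds for the inverses defined above. We show in Lemma~\ref{L-adm} that $Z$ is admissible. Consequently all sums in this subsection can be evaluated term by term at regular solutions satisfying \eqref{disj}.

Multiplying the equations \eqref{LW} over $\bx_\st$ and over $\bt_\st$, we find
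\begin{gather*}
X_\st^L\,\zeta(\so,\st)=\theta_\up^{N_\st-M_\st}\theta_\dn^{M_\st}\,\zeta(\st,\so),
\end{gather*}
where $X_\st$ is the product of the elements of $\bx_\st$, $N_\st=\#\bx_\st$ and $M_\st=\#\bt_\st$. The same identity holds for $Y_\st$, $\zeta'$ and $\theta'_\sigma$. Let $A$ be supported on $N'-N=d$. Exchanging $\so$ and $\st$ in $A*\tau^LZ^{-1}$ multiplies $\epsilon_x\epsilon_y$ by $(-1)^{dN_\st}$. Thus, on shell,
\begin{gather}\label{cyc}
A*\tau^LZ^{-1}=\hk(Z^{-1})*A,
\end{gather}
where $\hk$ is the automorphism of multiplication by $(-1)^{dN}\kappa_\up^{N-M}\kappa_\dn^M$.

For $V\in\{1,e_\up,e_\dn,e_\up*e_\dn,e_0\}$, let $d=N'-N$ and $d'=M'-M$ be computed on the support of $V$, and define
\begin{gather}\label{Fdef}
F_V=\hk(Z^{-1})*V*Z .
\end{gather}
These symbols do not depend on $L$, and we regard all their arguments as independent variables. By \eqref{off1} and \eqref{cyc}, the matrix elements in \eqref{R-SP}, \eqref{R-up}, \eqref{R-dn} and \eqref{R-pair} are the on-shell values of $F_1$, $F_{e_\up}$, $F_{e_\dn}$ and $F_{e_\up*e_\dn}$.

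For equal twists, \eqref{off2} and \eqref{cyc} give $\langle O\rangle=Z^{-1}*S_O*\tau Z$. From $\tau Z^{-1}=Z^{-1}*S$ we obtain
\[
(\tau-1)F_1=\hk(Z^{-1})*(\hk S-S)*\tau Z .
\]
Differentiating this identity in $\kappa_\sigma$, and using \eqref{Sflip} for the spin flip, we get at $\kappa_\up=\kappa_\dn=1$
\begin{gather}\label{rhoF}
\langle\rho_{0,\sigma}\rangle=(X/Y-1)\frac{\partial F_1}{\partial\kappa_\sigma},\qquad
\langle c^\dagger_{0,\dn}c_{0,\up}\rangle=U^{-1}(X/Y-1)F_{e_0}.
\end{gather}
Theorem~\ref{T-main} is therefore a consequence of the following statement.

\begin{Proposition}\label{P-main}
The following identities of rational functions hold:
\[
\begin{array}{clll}
&(d,d')&\text{twists}&\text{identity}\\[2pt]
{\rm(i)}&(0,0)&\kappa_\up=1\text{ or }\kappa_\dn=1\quad&F_1=Y\cC\,G,\\
{\rm(ii)}&(1,0)&\kappa_\dn=1&(1-\kappa_\up)F_{e_\up}=X\cC\,G,\\
{\rm(iii)}&(1,1)&\kappa_\up=\kappa_\dn=1&F_{e_\dn}=-X\cC\,G[1],\\
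{\rm(iv)}&(2,1)&\kappa_\up=\kappa_\dn=1&F_{e_\up*e_\dn}=-U^{-1}X(1+X/Y)\,\cC\,G[z],\\
{\rm(v)}&(0,1)&\kappa_\up=\kappa_\dn=1&F_{e_0}=Y\cC\,G^\circ .
\end{array}
\]
\end{Proposition}

The Lieb--Wu equations are not used from here on.

\section{Proofs of the properties of $F_V$}\label{S-F}

\subsection{Poles}

\begin{Lemma}\label{L-adm}
The symbol $Z$ is admissible. Hence so is every $F_V$.
\end{Lemma}

\begin{proof}
Suppose that $|x_j|<|y_k|$ for all $j$, $k$. Then the sum $S_\infty$ of $\widetilde\Psi\Psi$ over the configurations on the half-line $n\ge0$ converges absolutely. It satisfies $S_\infty=S*\tau S_\infty$ and equals the unit for $N=0$. Since $\tau K=K$, it follows that $Z=S_\infty*K$.

Now apply the Schr\"odinger equation to $\Psi$ and to $\widetilde\Psi$ in $S_\infty$, and subtract. The Hamiltonian is a symmetric matrix in the basis of configurations, so all terms cancel except those in which an electron hops between the sites $0$ and $-1$. By \eqref{Psi-star} these terms add up to $J*S_\infty$, where
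\[
J=\sum_{\sigma=\up,\dn}\bigl(\tau^{-1}e_\sigma*b_\sigma-e_\sigma*\tau^{-1}b_\sigma\bigr).
\]
Multiplying by $K$ on the right, we obtain a second recursion,
\begin{gather}\label{Zen}
\bigl(\cE(\bx)-\cE(\by)\bigr)Z_N=J*Z_{N-1}.
\end{gather}

The symbols $Z_0=K$ and $Z_1=(1-x_1/y_1)^{-1}\,p*K$ are admissible. Let $N\ge2$. By induction, the left-hand sides of \eqref{Zrec} and \eqref{Zen} are both admissible. The Laurent polynomial $Y-X$ is irreducible. It does not divide $\cE(\bx)-\cE(\by)$, as one sees by letting $x_1\to\infty$ with $x_1x_2$ fixed. Hence $Z_N$ is admissible.
\end{proof}

\subsection{Residues}

For an admissible symbol put
\begin{gather*}
RA=\bigl[(1-x_N/y_{N'})A\bigr]_{x_N=y_{N'}},\qquad R'A=\bigl[U(t_M-s_{M'})A\bigr]_{t_M=s_{M'}} .
\end{gather*}
These are symbols in the remaining variables, with the common value of the two selected variables as a parameter. We write $w=u_N=v_{N'}$ in the first case and $w=t_M=s_{M'}$ in the second. In terms of the remaining variables, let
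\begin{gather*}
\lambda_\pm=h_\pm(w,\bt)h_\mp(w,\bs),\\
\mu_+=f(\bt,w)f(w,\bs)h_-(\bu,w)h_+(\bv,w),\qquad \mu_-=f(w,\bt)f(\bs,w)h_+(\bu,w)h_-(\bv,w).
\end{gather*}
Multiplication by any of these four functions is an automorphism.

\begin{Lemma}\label{L-res}
We have
\begin{gather}\label{Fres}
RF_V=W(w)F_V,\qquad R'F_V=\Bigl(\mu_+-\frac{\kappa_\dn}{\kappa_\up}\mu_-\Bigr)F_V .
\end{gather}
\end{Lemma}

\begin{proof}
A term of \eqref{star} is singular only if the two selected variables lie in subsets with the same label. If $B$ is supported on $N'-N=d_B$, this gives
\begin{gather}\label{Leib}
R(A*B)=(-1)^{d_B}RA*\lambda_-B+\lambda_+A*RB,\qquad R'(A*B)=R'A*\mu_-B+\mu_+A*R'B .
\end{gather}
Since $S$ has no poles, \eqref{Zdef} implies $RZ=\lambda_+S*\tau RZ$. The symbol $\lambda_+Z$ satisfies the same equation. As in \eqref{Zrec}, a solution is determined by its part with $N=0$. For the two solutions these parts are $(p*K)|_{u_1=v_1=w}$ and $\lambda_+K$, and they coincide by Lemma~\ref{L-Iz}. Hence $RZ=\lambda_+Z$. In the same way \eqref{Kres} gives $R'Z=\mu_+Z$.

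Applying \eqref{Leib} to $Z^{-1}*Z=1$, we find $R(Z^{-1})=-\lambda_-Z^{-1}$ and $R'(Z^{-1})=-\mu_-Z^{-1}$. It remains to apply \eqref{Leib} to \eqref{Fdef}. Here we use $R\hk=(-1)^d\kappa_\up\hk R$, $R'\hk=(\kappa_\dn/\kappa_\up)\hk R'$ and $W(w)=\lambda_+-\kappa_\up\lambda_-$.
\end{proof}

\subsection{Asymptotic behavior}

In all estimates below, the variables that are not mentioned are fixed and generic. Note that $u_1\to\infty$ both for $x_1\to0$ and for $x_1\to\infty$.

\begin{Definition}\label{D-tame}
An admissible symbol $A$ is \emph{tame} if each component has the following properties, whenever the variables involved are present:
\begin{itemize}
\item[(a)] $A=O(t_1^{N-1})$ as $t_1\to\infty$;
\item[(b)] $A=0$ at $t_1=u_1-\eta$, $t_2=u_1+\eta$;
\item[(c)] the functions
\[
A^\up=u_1^{-M}A,\qquad A^\dn=(-1)^{N-1}u_1^{2-N-M}A\big|_{t_1=u_1+\eta}
\]
are bounded as $x_1\to0$ and as $x_1\to\infty$.
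\end{itemize}
For tame $A$ we put $\partial_\sigma A=\lim_{x_1\to0}A^\sigma$. This is a symbol in the remaining variables.
\end{Definition}

\begin{Lemma}\label{L-tame}
If $A$ and $B$ are tame, then $A*B$ is tame, and
\begin{gather}\label{der}
\partial_\sigma(A*B)=\partial_\sigma A*B+\pi A*\partial_\sigma B,
\end{gather}
where $\pi$ is multiplication by $(-1)^N$.
\end{Lemma}

\begin{proof}
We examine one term of \eqref{star}. If $t_1\in\bt_\so$, then $A=O(t_1^{N_\so-1})$ and $\zeta=O(t_1^{N_\st})$. The case $t_1\in\bt_\st$ is symmetric. This proves (a).

If $t_1$, $x_1$, $t_2$ carry the same label, then (b) follows from the same property of $A$ or $B$. Otherwise, in the cyclic sequence $t_1,x_1,t_2,t_1$ some element labelled $\st$ is followed by one labelled $\so$. Then $\zeta$ contains one of the factors $h_-(u_1,t_1)$, $h_+(u_1,t_2)$, $f(t_1,t_2)$, and each of them vanishes.

For $\sigma=\up$, the factors of $\zeta$ that contain $u_1$ behave as $u_1^{M_\st}$ if $x_1\in\bx_\so$, and as $u_1^{M_\so}$ if $x_1\in\bx_\st$. In the second case the removal of $x_1$ changes $\epsilon_x$ by $(-1)^{N_\so}$. This gives (c) and \eqref{der}.

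For $\sigma=\dn$, suppose first that $x_1$ and $t_1$ are both labelled $\so$. The factors of $\zeta$ that contain them behave as $(-1)^{N_\st}u_1^{N_\st+M_\st}$. The case where both are labelled $\st$ is similar, and these two cases give the right-hand side of \eqref{der}. If $x_1\in\bx_\so$ and $t_1\in\bt_\st$, then $A=O(u_1^{M_\so})$ and $B=O(u_1^{N_\st-1})$. Moreover $\zeta=O(u_1^{N_\so+M_\st-2})$, because $h_\pm(u_1,t_1)$ is constant. Such a term is $O(u_1^{N+M-3})$ and does not contribute in the limit. The remaining case is symmetric.
\end{proof}

\begin{Lemma}\label{L-Ftame}
The symbols $F_V$ and $\tau F_V$ are tame. If $\kappa_\dn=1$, then $\partial_\dn F_V=0$ for all five $V$. If $\kappa_\up=1$, then $\partial_\up F_1=0$.
\end{Lemma}

\begin{proof}
The symbols $b_\sigma$, $e_\sigma$, $e_0$, $\tau V$ and $K$ are tame, and hence so are $V$ and $S$. By \eqref{Zrec}, $Z_N$ and $\tau Z_N$ are obtained from $[(S-1)*\tau Z]_N$ by multiplication by $Y/(Y-X)$ and $X/(Y-X)$, respectively. Both factors are bounded as $x_1\to0$ and as $x_1\to\infty$. By induction over $N$ and Lemma~\ref{L-adm}, $Z$ and $\tau Z$ are tame. Lemma~\ref{L-tame} now shows that their inverses, $F_V$ and $\tau F_V$ are tame.

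We have $\partial_\sigma b_{\sigma'}=\delta_{\sigma\sigma'}$, so \eqref{anti} gives $\partial_\sigma S=e_\sigma*S$. Also $\partial_\sigma(\tau Z)=0$, because $X\to0$. Therefore $\partial_\sigma Z=e_\sigma*Z$ by \eqref{Zdef}, and then $\partial_\sigma(Z^{-1})=-\pi(Z^{-1})*e_\sigma$. Since $\partial_\sigma\hk=(-1)^d\kappa_\sigma\hk\partial_\sigma$, we arrive at
\begin{gather*}
\partial_\sigma F_V=\pi\hk(Z^{-1})*\bigl(V*e_\sigma-(-1)^d\kappa_\sigma\,e_\sigma*V\bigr)*Z .
\end{gather*}
In the cases listed in the lemma, the middle factor vanishes by \eqref{anti} and \eqref{e0}.
\end{proof}

\section{Proofs of the properties of the determinants}\label{S-G}

In this section $\mathcal G$ stands for any of $G$, $G[1]$, $G[z]$, $G^\circ$. Let $Q_t(z)=\prod_l(z-t_l)$ and $Q_s(z)=\prod_m(z-s_m)$. One of the two terms of $W$ vanishes at $z=t_l\pm\eta$, so
\begin{gather}\label{local}
\omega_m(t_l\pm\eta)=\frac{\nu_\pm\,r(t_l\pm\eta)\,Q_s(t_l\pm U)}{Q_t(t_l\pm U)\,(t_l-s_m)(t_l-s_m\pm U)},\qquad \nu_+=1,\quad\nu_-=-\kappa_\up^{-1}.
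\end{gather}

\subsection{Poles and residues}

\begin{Lemma}\label{L-Gpol}
The function $\mathcal G\prod_{l,m}(t_l-s_m)$ is a polynomial in $\bu$, $\bv$, $\bt$, $\bs$, $\kappa_\up^{\pm1}$, $\kappa_\dn$, symmetric in each of the four sets. The function $\mathcal G$ has property {\rm(b)} of Definition~{\rm\ref{D-tame}}. The right-hand sides in Proposition~{\rm\ref{P-main}} are admissible and satisfy the recursions \eqref{Fres}.
\end{Lemma}

\begin{proof}
We treat $\kappa_\up$ as a variable. It can be specialized once polynomiality is known. The symmetry is evident. By \eqref{Omega} and \eqref{local}, the possible poles other than $t_l=s_m$ are of four types.
\begin{itemize}
\item At $t_l=t_{l'}$ or $s_m=s_{m'}$, two columns or two rows coincide. This cancels the pole of $\Pi$.
\item At $v_k=v_{k'}$ or $v_k=t_l\pm\eta$, the entries are regular. Indeed, they are integrals over contours that enclose both colliding poles.
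\item The $k$-th terms of the sums over $\bv$ form a matrix of rank one. So the determinant is at most linear in each $1/W(v_k)$, and these denominators are cancelled by $W(\bv)$.
\item At $t_{l'}=t_l+U$, the terms $\omega_m(t_l+\eta)$ and $\omega_m(t_{l'}-\eta)$ have simple poles. Both residues are proportional to the column with entries $P_m(t_l+\eta)$. So the determinant has at most a simple pole, and it is cancelled by $\Pi$.
\end{itemize}
The pole at $t_l=s_m$ occurs in one entry only and is simple. This proves the first claim.

To prove (b), first set $u_1=t_1+\eta$. Then $\omega_m(t_1+\eta)=0$, and $r(t_2-\eta)$ contains the factor $t_1-t_2+U$, which cancels the pole of $\omega_m(t_2-\eta)$. The determinant is now regular at $t_2=t_1+U$, where $\Pi$ vanishes.

At $u_N=v_{N'}=w$ these two variables drop out of $r$. So $\mathcal G$ becomes $W(w)$ times the function $\mathcal G$ of the remaining variables. Furthermore, $R(Y\cC)=Y\cC$, and the pair $x_N=y_{N'}$ drops out of $X/Y$. Every prefactor in Proposition~\ref{P-main} is $Y\cC$ times a polynomial in $X/Y$, so the first recursion follows.

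Finally, let $t_M=s_{M'}=w$. From here on $Q_t$ and $Q_s$ refer to the remaining variables. The polynomials $W$ and $P_m$, $m<M'$, acquire the common factor $h_+(z,w)h_-(z,w)$. Hence the minor complementary to the last diagonal entry is the determinant for the remaining variables. By \eqref{local}, $R'$ applied to this entry gives
\[
\frac{h_-(\bu,w)}{h_-(\bv,w)}\frac{Q_s(w+U)}{Q_t(w+U)}-\frac{\kappa_\dn}{\kappa_\up}\frac{h_+(\bu,w)}{h_+(\bv,w)}\frac{Q_s(w-U)}{Q_t(w-U)} .
\]
The product $W(\bv)\Pi$ contributes the additional factor
\[
h_+(\bv,w)h_-(\bv,w)\frac{Q_t(w+U)Q_t(w-U)}{Q_t(w)Q_s(w)} .
\]
The product of these two expressions is $\mu_+-(\kappa_\dn/\kappa_\up)\mu_-$.
\end{proof}

\subsection{Linear relation between the rows}\label{SS-rows}

Let $M\le M'$. Expand $Q_t/Q_s$ in partial fractions, and subtract its value at $z-\eta$ from its value at $z+\eta$. In the notation \eqref{gamma}, the result is $W=\sum_{m\ge1}\gamma_mP_m+(1-\kappa_\up)P_0$. Consequently
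\begin{gather}\label{rows}
\sum_{m=1}^{M'}\gamma_m\Omega_m[a]=[z^{-1}]\bigl(a(z)r(z)\bigr)-(1-\kappa_\up)\Omega_0[a],
\end{gather}
where $[z^{-1}]$ denotes the coefficient of $z^{-1}$ in the expansion at infinity. For $a=a_l$ this coefficient equals $1-\kappa_\dn$ if $d=0$, and it vanishes if $d=1$. This proves Remark~\ref{Rem-der}. Equation \eqref{rows} also has the following immediate consequence.

\begin{Lemma}\label{L-null}
Let $\kappa_\up=1$, $M\le M'$ and $M'\ge1$. Any $M'$ columns $\Omega[a]$ for which $a(z)r(z)=O(z^{-2})$ at infinity are linearly dependent.
\end{Lemma}

\subsection{Asymptotic behavior}

\begin{Lemma}\label{L-Gdeg}
In each of the cases {\rm(i)--(v)} of Proposition~{\rm\ref{P-main}},
\begin{gather}\label{Gdeg}
\mathcal G=O(u_1^{M}),\qquad \mathcal G=O(t_1^{N-1}),\qquad \mathcal G\big|_{t_1=u_1+\eta}=O(u_1^{N+M-2}),
\end{gather}
as the indicated variable tends to infinity. The first exponent can be lowered by one in case {\rm(i)} with $\kappa_\up=1$. The third can be lowered by one in case {\rm(i)} with $\kappa_\dn=1$ and in case {\rm(v)}.
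\end{Lemma}

\begin{proof}
\emph{First estimate.} Each column $\Omega[a]$ is linear in $u_1$. Its leading coefficient is the same column with $u_1$ omitted, and for that column $r=O(z^{-d-1})$. So the degree of $\mathcal G$ in $u_1$ is at most $M$ in cases (i), (ii), (v), and at most $M+1$ in cases (iii), (iv). By Lemma~\ref{L-null}, the top coefficient vanishes in cases (iii) and (iv), and in case (i) with $\kappa_\up=1$ and $M\ge1$. In case (i) with $M=0$ we have $G=(1-\kappa_\up)^N$, and the claim is clear.

For the other two estimates, note that $W(\bv)\Pi=O(t_1^{N+M+d-1})$. Also $W=-t_1\widetilde W+O(1)$, where $\widetilde W\ne0$ is the polynomial $W$ with $t_1$ omitted. We write $\Omega[a_1]=\Lambda+\Sigma$, where $\Lambda$ consists of the first two terms of \eqref{Omega} and $\Sigma$ is the sum over $k$.

\emph{Second estimate.} All columns $\Omega[a]$ other than $\Omega[a_1]$ are $O(t_1^{-1})$, and $\Sigma=O(t_1^{-2})$. By \eqref{local}, $\Lambda=O(t_1^{d'-d-1})$, and the coefficient of this power does not depend on $m$. In case (v) we remove this leading term by subtracting a multiple of the column $\mathbf 1$. In cases (i)--(v), the column $\Omega[a_1]$ is then $O(t_1^{-\alpha})$ with $\alpha=1,2,1,2,1$, respectively. The numbers of other columns of order $t_1^{-1}$ are $M-1$, $M-1$, $M$, $M$, $M-1$. In every case the determinant is $O(t_1^{-M-d})$, as required.

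\emph{Third estimate.} Let $t_1=u_1+\eta\to\infty$. Denote by $\widetilde\Omega[a]$ the columns built with both $u_1$ and $t_1$ omitted. Every column $\Omega[a]$ other than $\Omega[a_1]$ tends to $-\widetilde\Omega[a]$. Now $r(t_1-\eta)=0$ and $r(t_1+\eta)=O(t_1^{-d-1})$, so $\Lambda=O(t_1^{d'-d-2})$. In case (v) its leading term is again removed by the column $\mathbf 1$. Thus we may take $\Lambda=O(t_1^{-2})$ in all cases.

For arbitrary $\kappa_\dn$ we have $\Sigma=O(t_1^{-1})$, which proves the estimate in case (i). If $\kappa_\dn=1$, then
\[
\Sigma=-Ut_1^{-2}\,\widetilde\Omega[1]+O(t_1^{-3}),
\]
and so $\mathcal G=O(t_1^{N+M+d-3})$. This settles all remaining claims except case (iv), where one more power is needed. In that case $\Lambda=O(t_1^{-3})$, so the coefficient of $t_1^{N+M-1}$ is proportional to
\[
\det\bigl(\widetilde\Omega[z],\widetilde\Omega[1],\widetilde\Omega[a_2],\dots,\widetilde\Omega[a_M]\bigr).
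\]
For these columns $r=O(z^{-3})$, and the determinant vanishes by Lemma~\ref{L-null}.
\end{proof}

\section{Induction over $N+M$}\label{S-Ind}

\begin{Lemma}\label{L-uniq}
Let $D$ be a symbol with a single component, for which $N+M>0$. Suppose that $D$ has no poles at $x_j=y_k$ and $t_l=s_m$, that $D$ and $\tau D$ are tame, and that $\partial_\sigma D=0$ for at least one $\sigma$. Then $D=0$.
\end{Lemma}

\begin{proof}
Assume that $D\ne0$. It is a Laurent polynomial in $\bx$ and a polynomial of degree at most $N-1$ in each $t_l$. In particular, $N\ge1$. Put $\delta_\sigma=1$ if $\partial_\sigma D=0$, and $\delta_\sigma=0$ otherwise.

By property (c) for $D$ and $\tau D$, the exponents of $x_1$ in $D$ lie between $-M+\delta_\up$ and $M-1$. By antisymmetry, $D$ has the $N-1$ roots $x_1=x_j$. Therefore
\begin{gather}\label{ineq1}
N\le 2M-\delta_\up ,
\end{gather}
and in particular $M\ge1$.

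Let $D_k$ be the specialization of $D$ at $t_l=u_l+\eta$, $l=1,\dots,k$. We claim that $M\le N$ and $D_M\ne0$. Suppose that $D_k\ne0$ for some $k<M$. By property (b), $D_k$ vanishes at the $k$ points $t_{k+1}=u_l-\eta$, $l\le k$. Its degree in $t_{k+1}$ is at most $N-1$. Hence $k<N$, and $D_k$ cannot vanish at all the $N-k$ points $t_{k+1}=u_j+\eta$, $j>k$. By antisymmetry in $x_{k+1},\dots,x_N$ we get $D_{k+1}\ne0$, which proves the claim.

By property (c) for $\sigma=\dn$, the exponents of $x_1$ in $D_1$ lie between $2-N-M+\delta_\dn$ and $N+M-3$. The same is true for $D_M$, since the further specializations do not involve $x_1$. On the other hand, $D_M$ vanishes at $x_1=x_j$, $j\ge2$. By (b) it also vanishes at the $4(M-1)$ solutions $x_1$ of the equations $u_1=u_l\pm U$, $l=2,\dots,M$. For generic $x_2,\dots,x_N$, all these roots are distinct and nonzero. Thus $N-1+4(M-1)\le2N+2M-5-\delta_\dn$, that is,
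\begin{gather}\label{ineq2}
N\ge2M+\delta_\dn .
\end{gather}
Since $\delta_\up+\delta_\dn\ge1$, inequalities \eqref{ineq1} and \eqref{ineq2} contradict each other.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P-main}]
Fix one of the five cases. For $N=M=0$, the function $F_V$ is the only component of $V$. The left-hand sides in cases (i)--(v) are therefore
\[
1,\qquad 1-\kappa_\up,\qquad 1,\qquad v_1-v_2,\qquad 1 .
\]
From \eqref{Gdef} we find, in the same order, $G=1$, $G=1-\kappa_\up$, $G[1]=-1$, $G[z]=-U$ and $G^\circ=1$. Since $v_1-v_2=(1+1/Y)(y_1-y_2)$, all five identities hold.

Let $N+M>0$, and assume the identity for smaller values of $N+M$. Let $D$ be the difference of its two sides for the given $N$ and $M$. By Lemmas~\ref{L-adm}, \ref{L-res} and~\ref{L-Gpol}, both sides are admissible and obey \eqref{Fres}. The induction assumption and the symmetry then show that $D$ has no poles at $x_j=y_k$ and $t_l=s_m$.

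The prefactor of $\mathcal G$ on the right-hand side is $O(x_1^{-1})$ as $x_1\to\infty$ in all five cases. As $x_1\to0$, it is $O(1)$ in cases (i) and (v), and $O(x_1)$ in cases (ii)--(iv). By Lemmas~\ref{L-Gpol} and~\ref{L-Gdeg}, the right-hand side and its image under $\tau$ are therefore tame. The right-hand side is annihilated by $\partial_\dn$ whenever $\kappa_\dn=1$, and by $\partial_\up$ in case (i) with $\kappa_\up=1$. By Lemma~\ref{L-Ftame}, the left-hand side has the same properties. Lemma~\ref{L-uniq} gives $D=0$.
\end{proof}

This completes the proof of Theorem~\ref{T-main}.

\section{Conclusion}

We have expressed the form factors of the electron fields, the densities, the spin flip and the on-site pair in the Hubbard chain as single determinants. The length of the chain enters only through the Bethe roots. The lattice enters through the variables $\sin k_j$, the total momenta, and the Cauchy-type product $\cC$ in the variables $e^{ik_j}$. These are the matrix elements that occur in the form factor series for the spectral function and for the spin, charge and pair structure factors.

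Some questions are not settled here. We have not treated the double occupancy. We have also excluded vectors with common roots, and with them the diagonal matrix elements and the norm. In that situation the poles in \eqref{off1} and \eqref{off2} must be resolved before the Lieb--Wu equations are used. Finally, our proof of \eqref{R-SP} requires the twists of one spin component to agree. Without this condition, the inequalities \eqref{ineq1} and \eqref{ineq2} leave open the case $N=2M$.

The entries \eqref{Omega} are contour integrals of products over the Bethe roots. This form seems suitable for studying the thermodynamic limit, and for numerical summation of form factors along the lines of \cite{CHM05}.

\appendix

\section{Identities for the Izergin determinant}

The Izergin determinant \cite{Ize87} is
\begin{gather}\label{Iz}
K_M(\bt|\bs)=\frac{f(\bt,\bs)}{g(\bt,\bs)}\prod_{l<m}g(t_l,t_m)g(s_m,s_l)\;\det_M\left[\frac{g(t_l,s_m)^2}{f(t_l,s_m)}\right].
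\end{gather}
We use its standard properties \cite{Kor82,Ize87,BPRS12}. It is symmetric in $\bt$ and in $\bs$, and $K_M(\bt|\bs)=K_M(-\bs|{-\bt})$. It is $O(t_1^{-1})$ as $t_1\to\infty$. Its only poles are simple ones at $t_l=s_m$, and as $t_M\to s_M$,
\begin{gather}\label{Kres}
K_M(\bt|\bs)=g(t_M,s_M)f(\bt_M,t_M)f(s_M,\bs_M)K_{M-1}(\bt_M|\bs_M)+O(1).
\end{gather}
We also need the summation formula
\begin{gather}\label{Ksum}
\sum_{m=1}^Mg(t_l+U,s_m)f(\bs_m,s_m)K_{M-1}(\bt_l|\bs_m)=f(\bs,t_l+U)K_M(\bt|\bs).
\end{gather}
It is the case $m_1=1$ of \cite[Lemma~A.2]{HLPRS1}, which is proved in \cite{BPRS12}.

\begin{Lemma}\label{L-Iz}
We have $(p*K)\big|_{u_1=v_1=w}=h_+(w,\bt)h_-(w,\bs)\,K$.
\end{Lemma}

\begin{proof}
The term $e_\up*b_\up$ of $p$ contributes $h_-(w,\bt)h_+(w,\bs)K$. The term $e_\dn*b_\dn$ contributes a sum over the choices of one $t_l$ and one $s_m$. After division by $U^{-2M}h_-(w,\bt)h_+(w,\bs)$, the claim takes the form
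\begin{multline*}
\bigl(f(w-\eta,\bt)f(\bs,w+\eta)-1\bigr)K_M(\bt|\bs)\\
=\sum_{l,m}g(w-\eta,t_l)\,g(w+\eta,s_m)\,f(t_l,\bt_l)f(\bs_m,s_m)K_{M-1}(\bt_l|\bs_m).
\end{multline*}
Both sides are rational in $w$, vanish at infinity, and have only simple poles, at $w=t_l+\eta$ and $w=s_m-\eta$. The residues at $w=t_l+\eta$ agree by \eqref{Ksum}. Both sides are invariant under $(w,\bt,\bs)\to(-w,-\bs,-\bt)$, so the residues at $w=s_m-\eta$ agree as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BPRS12} Belliard S., Pakuliak S., Ragoucy E., Slavnov N.A., The algebraic Bethe ansatz for scalar products in $SU(3)$-invariant integrable models, \textit{J. Stat. Mech.} (2012), P10017, arXiv:1207.0956.

\bibitem{CHM05} Caux J.-S., Hagemans R., Maillet J.M., Computation of dynamical correlation functions of Heisenberg chains: the gapless anisotropic regime, \textit{J. Stat. Mech.} (2005), P09003.

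\bibitem{EFGKK} Essler F.H.L., Frahm H., G\"ohmann F., Kl\"umper A., Korepin V.E., The one-dimensional Hubbard model, Cambridge University Press, 2005, Chapter~3.

\bibitem{FHHSY} Feigin B., Hashizume K., Hoshino A., Shiraishi J., Yanagida S., A commutative algebra on degenerate $\mathbb{CP}^1$ and Macdonald polynomials, \textit{J. Math. Phys.} \textbf{50} (2009), 095215.

\bibitem{FO97} Feigin B., Odesskii A., A family of elliptic algebras, \textit{Int. Math. Res. Not.} (1997), 531--539.

\bibitem{GPZ15} Gamayun O., Pronko A.G., Zvonarev M.B., Impurity Green's function of a one-dimensional Fermi gas, arXiv:1410.1502.

\bibitem{GK99} G\"ohmann F., Korepin V.E., The Hubbard chain: Lieb--Wu equations and norm of the eigenfunctions, \textit{Phys. Lett. A} \textbf{263} (1999), 293--298, cond-mat/9908114.

\bibitem{GPR22} Gromov N., Primi N., Ryan P., Form-factors and complete basis of observables via separation of variables for higher rank spin chains, \textit{JHEP} (2022), no.~11, 039, arXiv:2202.01591.

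\bibitem{HLPRS1} Hutsalyuk A., Liashyk A., Pakuliak S.Z., Ragoucy E., Slavnov N.A., Multiple actions of the monodromy matrix in $\mathfrak{gl}(2|1)$-invariant integrable models, \textit{SIGMA} \textbf{12} (2016), 099, arXiv:1605.06419.

\bibitem{HLPRS2} Hutsalyuk A., Liashyk A., Pakuliak S.Z., Ragoucy E., Slavnov N.A., Scalar products of Bethe vectors in models with $\mathfrak{gl}(2|1)$ symmetry 2. Determinant representation, arXiv:1606.03573.

\bibitem{HLPRS3} Hutsalyuk A., Liashyk A., Pakuliak S.Z., Ragoucy E., Slavnov N.A., Form factors of the monodromy matrix entries in $\mathfrak{gl}(2|1)$-invariant integrable models, arXiv:1607.04978.

\bibitem{IFS26} Ishiyama T., Fujimoto K., Sasamoto T., Integral formula for the propagator of the one-dimensional Hubbard model, arXiv:2602.21541.

\bibitem{Ize87} Izergin A.G., Partition function of the six-vertex model in a finite volume, \textit{Sov. Phys. Dokl.} \textbf{32} (1987), 878--879.

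\bibitem{IK84} Izergin A.G., Korepin V.E., The quantum inverse scattering method approach to correlation functions, \textit{Comm. Math. Phys.} \textbf{94} (1984), 67--92.

\bibitem{IPA98} Izergin A.G., Pronko A.G., Abarenkova N.I., Temperature correlators in the one-dimensional Hubbard model in the strong coupling limit, \textit{Phys. Lett. A} \textbf{245} (1998), 537--547.

\bibitem{KMT99} Kitanine N., Maillet J.M., Terras V., Form factors of the XXZ Heisenberg spin-$\frac12$ finite chain, \textit{Nuclear Phys. B} \textbf{554} (1999), 647--678.

\bibitem{Kor82} Korepin V.E., Calculation of norms of Bethe wave functions, \textit{Comm. Math. Phys.} \textbf{86} (1982), 391--418.

\bibitem{LW68} Lieb E.H., Wu F.Y., Absence of Mott transition in an exact solution of the short-range, one-band model in one dimension, \textit{Phys. Rev. Lett.} \textbf{20} (1968), 1445--1448.

\bibitem{PRS15} Pakuliak S., Ragoucy E., Slavnov N.A., Zero modes method and form factors in quantum integrable models, arXiv:1412.6037.

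\bibitem{PHMS97} Penc K., Hallberg K., Mila F., Shiba H., Spectral functions of the 1D Hubbard model in the $U\to+\infty$ limit: how to use the factorized wave-function, cond-mat/9701051.

\bibitem{POK12} Pozsgay B., van Gerven Oei W.-V., Kormos M., On form factors in nested Bethe ansatz systems, \textit{J. Phys. A} \textbf{45} (2012), 465007.

\bibitem{SS90} Shastry B.S., Sutherland B., Twisted boundary conditions and effective mass in Heisenberg--Ising and Hubbard rings, \textit{Phys. Rev. Lett.} \textbf{65} (1990), 243--246.

\bibitem{Sla89} Slavnov N.A., Calculation of scalar products of wave functions and form factors in the framework of the algebraic Bethe ansatz, \textit{Theoret. and Math. Phys.} \textbf{79} (1989), 502--508.

\bibitem{Woy82} Woynarovich F., Excitations with complex wavenumbers in a Hubbard chain.~I, \textit{J. Phys. C} \textbf{15} (1982), 85--96.

\end{thebibliography}

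\end{document}
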